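\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Monodromy-free operators of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the Schr\"odinger operators with a rational potential whose eigenfunctions are all meromorphic. For quadratic growth these are, by a theorem of Oblomkov, the operators behind the exceptional Hermite polynomials, and they are labelled by partitions. For an arbitrary polynomial part $P$ we show that they correspond one-to-one to the equilibria of the Calogero--Moser system in the field $P$, collisions included. If $\deg P=d\geq 2$, then the number of those with $N$ poles, counted with multiplicity, is the number of $(d-1)$-tuples of partitions of total size $N$. The same count holds for operators of any order, with $d-1$ replaced by a Milnor number. For generic $P$ of degree at least three no poles collide, which is an anharmonic counterpart of Veselov's conjecture on simple zeros. In the semiclassical limit we locate all poles by means of the zeros of generalized Hermite polynomials and Yablonskii--Vorob'ev polynomials.
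\end{abstract}

\section{Introduction}

A differential operator $L$ with rational coefficients is called \emph{monodromy-free} if, for every $E\in\C$, all solutions of $Ly=Ey$ are meromorphic in the complex plane. This property underlies a large part of the theory of exactly solvable Sturm--Liouville problems. For a Schr\"odinger operator $-d^2/dx^2+V$ it forces the potential to have the form
\begin{equation}\label{eq:V}
 V=P-2(\log\tau)''
\end{equation}
with polynomials $P$ and $\tau$. Duistermaat and Gr\"unbaum \cite{DG} found all such potentials with $P$ constant, and Oblomkov \cite{Obl} found those with $P=x^2$. In the latter case $\tau$ is a generalized Hermite polynomial $H_\lambda$, and the operator is the one whose eigenfunctions give the exceptional Hermite polynomials \cite{GGM}. Absence of monodromy is also a key step in the classification of exceptional orthogonal polynomials \cite{GFGM}.

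The zeros of $H_\lambda$ have been studied from several directions. For even partitions, Kuijlaars and Milson \cite{KM} proved that each simple zero attracts a zero of the exceptional Hermite polynomials. Their proof rests on a residue property which reflects the absence of monodromy. Felder, Hemery and Veselov \cite{FHV} observed that the zeros reproduce the Young diagram of $\lambda$, and recorded Veselov's conjecture that the zeros away from the origin are simple. See \cite{Duran,GG,WZ} for work on this conjecture and its relatives.

Much less is known when $\deg P\geq 3$. Gibbons and Veselov \cite{GV} constructed monodromy-free potentials of sextic growth by Darboux transformations of quasi-exactly solvable potentials, and showed that there are others. The paper \cite{FHV} ends by asking how much of the Hermite picture extends to the sextic case. The general question is the following.

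\begin{problem}\label{prob}
Given a polynomial $P$, describe all polynomials $\tau$ for which the potential \eqref{eq:V} is monodromy-free, and locate their zeros.
\end{problem}

The theorems of \cite{DG} and \cite{Obl} say that every solution is an iterated Darboux transform of a polynomial potential. There is no answer of this kind in general. For example, if $\deg P$ is odd, then the equation $g'+g^2=V-E$ has no rational solution, so that there are no rational Darboux transformations at all.

Another approach is through the zeros. If $\tau$ has simple zeros $z_1,\ldots,z_N$, then \eqref{eq:V} is monodromy-free if and only if
\begin{equation}\label{eq:locus}
 P'(z_i)=\sum_{j\neq i}\frac{4}{(z_i-z_j)^3},\qquad i=1,\ldots,N.
\end{equation}
These are the equilibrium equations of the Calogero--Moser system in the field $P$, a connection that goes back to \cite{AMM}. The difficulty is that zeros can collide, in which case \eqref{eq:locus} loses its meaning.

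In this paper we describe and count the solutions of Problem \ref{prob} for every $P$ of degree at least two, and we extend the count to operators of any order. We also prove that the zeros are generically simple when $\deg P\geq 3$, and we find their semiclassical asymptotics. Veselov's conjecture itself is neither assumed nor proved here.

We build on three earlier ideas. Collisions are handled with the Calogero--Moser spaces of Wilson \cite{Wil}, whose degeneration to Hilbert schemes is well known \cite{Nak,Wil}. Felder and Veselov \cite{FV} used these spaces to describe the locus \eqref{eq:locus} for $P=x^2$ by matrix equations. Conti and Masoero \cite{CM} studied a different family, the monster potentials of the ODE/IM correspondence, and found that for large momentum the poles gather at critical points in patterns given by the zeros of $H_\lambda$. From this they obtained a count by partitions, subject to some technical assumptions; see also \cite{MR}.

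The results are stated in Section \ref{sect:results}. Section \ref{sect:CM} identifies the monodromy-free operators with the zeros of a vector field, Section \ref{sect:count} counts these zeros, and Section \ref{sect:zeros} deals with the zeros of $\tau$.

\section{Monodromy-free operators}\label{sect:results}

We write $\partial=d/dx$. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell\geq1)$ put $k_j=\lambda_j+\ell-j$ and
\[
 H_\lambda=\Wr[H_{k_\ell},\ldots,H_{k_1}],
\]
where $H_k$ is the Hermite polynomial. The degree of $H_\lambda$ is $|\lambda|=\sum_j\lambda_j$, and $H_\lambda=1$ for the empty partition. Let $p_\mu(N)$ be the number of $\mu$-tuples of partitions of total size $N$, so that
\[
 \sum_{N\geq0}p_\mu(N)q^N=\prod_{n\geq1}(1-q^n)^{-\mu}.
\]

By \cite{DG}, a rational potential is monodromy-free if and only if at each pole $z$ there is an integer $m\geq1$ such that
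\[
 V=\frac{m(m+1)}{(x-z)^2}+\sum_{n\geq0}v_n(x-z)^n,\qquad v_1=v_3=\cdots=v_{2m-1}=0.
\]
This gives \eqref{eq:V}, with a zero of $\tau$ of multiplicity $m(m+1)/2$ at $z$, and it gives \eqref{eq:locus}. We take $\tau$ to be monic and call $N=\deg\tau$ the \emph{level}.

The first theorem describes all monodromy-free potentials, whatever the multiplicities.

\begin{theorem}\label{thm:matrix}
Let $P$ be a polynomial and let $\tau$ be a monic polynomial of degree $N\geq1$. The potential \eqref{eq:V} is monodromy-free if and only if $\tau=\det(x-X)$ for some $N\times N$ matrices $X,Y,M$ with
\begin{equation}\label{eq:matrix}
 \rank([X,Y]+I)=1,\qquad [M,X]=2Y,\qquad [M,Y]=P'(X).
\end{equation}
The pair $(X,Y)$ is unique up to simultaneous conjugation.
\end{theorem}

If $\deg P=1$, the trace of the last equation shows that there are no solutions. Since constant $P$ is covered by \cite{DG}, it remains to count the solutions for $\deg P\geq2$. We do this for operators of any order.

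Let $r,d\geq2$ be integers and consider
\begin{equation}\label{eq:L0}
 L_0=\sum_{i/d+j/r\leq1}c_{ij}x^i\partial^j,\qquad
 f_0(x,y)=\sum_{i/d+j/r=1}c_{ij}x^iy^j,
\end{equation}
with $c_{0r}\neq0$. We call $L_0$ \emph{non-degenerate} if the origin is the only critical point of $f_0$. The Milnor number of $f_0$ is then $(r-1)(d-1)$. The $c_{ij}$ with $i/d+j/r<1$ are the \emph{lower coefficients}. A \emph{perturbation} of $L_0$ is an operator
\begin{equation}\label{eq:L}
 L=L_0+\sum_{j=0}^{r-2}u_j(x)\partial^j
\end{equation}
where the $u_j$ are rational functions that vanish at infinity. We shall see that a monodromy-free perturbation has $u_{r-2}=rc_{0r}(\log\tau)''$ for a monic polynomial $\tau$, and we again call $\deg\tau$ the level.

\begin{theorem}\label{thm:count}
Let $L_0$ be non-degenerate and let $\mu=(r-1)(d-1)$. For every $N$, the set of monodromy-free perturbations of $L_0$ of level $N$ is finite, and it has exactly $p_\mu(N)$ elements when counted with multiplicity. All multiplicities are equal to one if the lower coefficients lie outside a proper algebraic subset.

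In particular, for every polynomial $P$ of degree $d\geq2$ there are exactly $p_{d-1}(N)$ monodromy-free potentials \eqref{eq:V} of level $N$, counted with multiplicity.
\end{theorem}

The multiplicity is a positive integer defined in Section \ref{sect:count}. It equals the number of solutions into which a given one splits under a small generic change of the lower coefficients. For $P=x^2$ the $p_1(N)$ polynomials $H_\lambda$ exhaust the count (see Lemma \ref{lem:distinct}), and we recover Oblomkov's theorem. For sextic growth the numbers are $5,20,65,190,\ldots$.

To describe the zeros of $\tau$ we need the polynomials
\[
 Q_m=\Wr[q_1,q_3,\ldots,q_{2m-1}],\qquad \sum_{n\geq0}q_n(\sigma)t^n=e^{\sigma t-t^3/3}.
\]
Up to scaling, $Q_m$ is the Yablonskii--Vorob'ev polynomial of degree $m(m+1)/2$ \cite{KO}, and all of its zeros are simple \cite{FOU}.

\begin{theorem}\label{thm:zeros}
Let $P$ have degree $d\geq3$, and suppose that $P''$ and $P'''$ do not vanish at its critical points $a_1,\ldots,a_{d-1}$. Choose $b_j$ with $b_j^4=2/P''(a_j)$ and put $\gamma_j=b_j^5P'''(a_j)/6$. Fix $N$.

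For small $\eps>0$, the monodromy-free potentials $\eps^{-4}P-2(\log\tau)''$ of level $N$ are in bijection with the tuples of partitions $(\lambda^{(1)},\ldots,\lambda^{(d-1)})$ of total size $N$. The zeros of the corresponding $\tau$ are simple, and they are given by
\begin{equation}\label{eq:zeros}
 a_j+\eps b_j\left(\zeta+(\gamma_j\eps)^{1/3}\sigma+O(\eps^{2/3})\right),\qquad \eps\to0.
\end{equation}
Here $j=1,\ldots,d-1$, the number $\zeta$ runs through the distinct zeros of $H_{\lambda^{(j)}}$, and $\sigma$ runs through the zeros of $Q_m$, where $m(m+1)/2$ is the multiplicity of $\zeta$.
\end{theorem}

\begin{corollary}\label{cor:simple}
Let $d\geq3$ and $N\geq1$. For all $P$ of degree $d$ with a given leading coefficient, outside a proper algebraic subset, every monodromy-free potential \eqref{eq:V} of level $N$ has a polynomial $\tau$ with simple zeros. For these $P$ the system \eqref{eq:locus} has exactly $p_{d-1}(N)$ solutions up to permutation.
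\end{corollary}

As an illustration take $P=x^3+ax$ and $N=2$. Writing $z_{1,2}=s\pm\sqrt q$, we find that \eqref{eq:locus} is equivalent to
\[
 s=\frac1{12q^2},\qquad 144q^5+48aq^4+1=0.
\]
So there are $5=p_2(2)$ solutions for every $a$, counted with multiplicity.

\section{Proof of Theorem \ref{thm:matrix} and a vector field on Calogero--Moser space}\label{sect:CM}

In this section $L_0=\sum c_{ij}x^i\partial^j$ is any operator of order $r\geq2$ with polynomial coefficients and constant leading coefficient $c_{0r}$.

For $z\in\C$ put $t=x-z$, $K_z=\C((t))$ and $O_z=\C[[t]]$. A \emph{lattice} is a subspace $W\subset K_z$ with $t^nO_z\subset W\subset t^{-n}O_z$ for some $n$. Its \emph{index} is $\dim(W/t^nO_z)-n$. Part (a) of the next lemma is an application of Malgrange's index formula \cite{Mal}, whose proof we include.

\begin{lemma}\label{lem:lattice}
Let $L$ be a perturbation \eqref{eq:L} of $L_0$ and let $z\in\C$.
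\begin{enumerate}
\item[(a)] If $L$ preserves a lattice $W\subset K_z$, then for every $E$ all solutions of $Ly=Ey$ are meromorphic at $z$ and belong to $W$. No other lattice in $K_z$ is preserved by $L$.
\item[(b)] If for every $E$ all solutions are meromorphic at $z$, then $L$ preserves a lattice of index zero in $K_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=\sum_j l_j\partial^j$ and $\chi=\max_j(j-\ord_zl_j)$, so that $\chi\geq r$. Then
\[
 (L-E)t^n=\iota(n)t^{n-\chi}+O(t^{n-\chi+1}),
\]
where $\iota$ is a non-zero polynomial of degree at most $r$ that does not depend on $E$. Its degree is $r$ exactly when $\chi=r$, which is Fuchs' condition at $z$.

(a) For large $n$ the operator $L-E$ maps $t^nO_z$ bijectively onto $t^{n-\chi}O_z$. Its kernel and cokernel on $W$ are therefore those of the induced map $W/t^nO_z\to W/t^{n-\chi}O_z$, and their dimensions differ by $\chi$. The kernel has dimension at most $r$. Hence $\chi=r$, the kernel has dimension $r$, and $(L-E)W=W$. The formal solutions converge by Fuchs' condition.

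Let $W'$ be another invariant lattice. If $W/(W\cap W')$ were non-zero, then $L$ would have an eigenvalue $E$ on this finite-dimensional space, contrary to $(L-E)W=W$. So $W\subset W'$, and by symmetry $W=W'$.

(b) The order of a non-zero solution is a root of $\iota$. So $\iota$ has $r$ distinct integer roots, $\chi=r$, and the coefficients of a solution at these $r$ powers of $t$ can be prescribed freely. For a root $e$ let $y=\sum_{n\geq0}y_n(E)t^{e+n}$ be the solution with coefficient $1$ at $t^e$ and $0$ at the other roots. It satisfies a recurrence
\[
 \iota(e+n)y_n=Ey_{n-r}+\sum_{l<n}C_{nl}\,y_l
\]
with constants $C_{nl}$. By induction $y_n$ is a polynomial in $E$ of degree at most $n/r$. Again by induction, for $n=jr>0$ the right-hand side has degree exactly $j$, so that $\iota(e+jr)\neq0$ and $\deg y_{jr}=j$.

Thus the roots of $\iota$ are distinct modulo $r$, and the coefficient $g_{e,j}$ of $E^j$ in $y$ has order $e+jr$. We have $Lg_{e,0}=0$ and $Lg_{e,j}=g_{e,j-1}$. The $t$-adic closure of the span of all $g_{e,j}$ is therefore an invariant lattice. Its index is $\frac1r\left(\binom r2-\sum e\right)$, where the sum is over the roots of $\iota$. This is zero because $l_{r-1}$ has no pole.
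\end{proof}

Next we recall the spaces that parametrize lattices. Consider the variety of tuples $(X,Y,v,w,\hbar)$, with $N\times N$ matrices $X,Y$, a column $v$, a row $w$ and a scalar $\hbar$, such that
\begin{equation}\label{eq:moment}
 [X,Y]+\hbar I=vw.
\end{equation}
Let $\cR$ be its ring of $GL_N$-invariant regular functions. It is generated by $\hbar$ and the functions $\tr A$ and $wAv$, where $A$ is a word in $X,Y$. Let $\cM$ be the quotient by $GL_N$ of the open subset on which $v$ is cyclic for $X,Y$. The following facts are standard \cite{Nak,Wil}.

The variety $\cM$ is smooth, the map $\cM\to\Spec\cR$ is projective, and $\hbar:\cM\to\C$ is a submersion with fibres $\cM_\hbar$ of dimension $2N$. On $\cM_0$ we have $w=0$, and $\cM_0$ is the Hilbert scheme of ideals $J\subset\C[x,y]$ of codimension $N$, with $X,Y$ acting on $\C[x,y]/J$ by multiplication. For $\hbar\neq0$ cyclicity is automatic, and dividing $Y$ and $w$ by $\hbar$ identifies $\cM_\hbar$ with the affine variety $\cM_1$, the \emph{Calogero--Moser space}.

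Put $\tau=\det(x-X)$ and, for $\hbar\neq0$,
\begin{equation}\label{eq:psi}
 \psi(x,k)=e^{kx/\hbar}\phi(x,k),\qquad \phi=\det\left(I-\hbar(x-X)^{-1}(k-Y)^{-1}\right).
\end{equation}
The \emph{adelic Grassmannian} is the set of families $W=(W_z)_{z\in\C}$ of lattices of index zero with $W_z=O_z$ for all but finitely many $z$. For a meromorphic function $g$ we write $g\in W$ if $g\in W_z$ for all $z$.

\begin{theorem}[Wilson \cite{Wil}]\label{thm:wilson}
Fix $\hbar\neq0$. There is a bijection $\kappa\mapsto W(\kappa)$ from the disjoint union over $N\geq0$ of the spaces $\cM_\hbar$ onto the adelic Grassmannian, with the following properties.
\begin{enumerate}
\item[(i)] For all but finitely many $k$, the function $\psi(\cdot,k)$ is the only element of $W(\kappa)$ of the form $e^{kx/\hbar}g(x)$ with $g$ rational and $g(\infty)=1$.
\item[(ii)] For a polynomial $B$, replacing $Y$ by $Y+B'(X)$ multiplies every $W_z$ by $e^{B/\hbar}$.
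\end{enumerate}
\end{theorem}

From now on $k$ avoids a finite set. All derivatives $(\hbar\partial_k)^n\psi=e^{kx/\hbar}(x^n+O(x^{n-1}))$ belong to $W$, and (i) shows that
\begin{equation}\label{eq:unique}
 e^{kx/\hbar}g\in W,\quad g\text{ rational},\quad g(\infty)=0\quad\Longrightarrow\quad g=0.
\end{equation}
Hence these derivatives span the space of all $e^{kx/\hbar}g\in W$ with $g$ rational. By interpolation this space is $t$-adically dense in each $W_z$.

We use the bigrading in which $x,X$ have degree $(1,0)$, $k,Y$ have degree $(0,1)$, $\hbar,w$ have degree $(1,1)$, and $v$ has degree $(0,0)$. Then $\phi$ has degree $(0,0)$ and $\nabla=\hbar\partial$ has degree $(0,1)$. For a polynomial $f(x,y)$ put
\[
 \eta_f=-f_y\,\partial_x+f_x\,\partial_y .
\]
Like any vector field on the plane, it induces a vector field on $\cM_0$.

\begin{proposition}\label{prop:fields}
For all $i,j\geq0$ there are a vector field $\xi_{ij}$ on $\cM$, tangent to the fibres and of degree $(i-1,j-1)$, and an operator
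\[
 D_{ij}=x^i\nabla^j+\sum_{l\leq j-2}u_l\nabla^l
\]
of degree $(i,j)$, with coefficients $u_l\in\cR[x,\tau^{-1}]$ vanishing at $x=\infty$, such that
\begin{equation}\label{eq:represent}
 \hbar\,\xi_{ij}\psi-D_{ij}\psi\in W\qquad\text{whenever }\hbar\neq0.
\end{equation}
On $\cM_0$ the field $\xi_{ij}$ is induced by $\eta_{x^iy^j}$. In $D_{0j}$ with $j\geq 2$ we have $u_{j-2}=j\hbar^2(\log\tau)''$.
\end{proposition}

\begin{proof}
Let $\xi_{i0}$ be given by $\dot Y=iX^{i-1}$ and $\xi_{0j}$ by $\dot X=-jY^{j-1}$, the other variables being constant. These fields preserve \eqref{eq:moment} and descend to $\cM$. On $\cM_0$ they are induced by $\eta_{x^i}$ and $\eta_{y^j}$.

Differentiating (ii) we get $x^i\psi-\hbar\xi_{i0}\psi\in W$, which is \eqref{eq:represent} with $D_{i0}=x^i$. This function is a combination of $k$-derivatives of $\psi$, so that
\begin{equation}\label{eq:flowB}
 \hbar\,\xi_{i0}\psi=(x^i-\widetilde D_i)\psi
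\end{equation}
for a differential operator $\widetilde D_i$ in $k$. The substitution $(X,Y,v,w)\mapsto(Y^T,X^T,w^T,v^T)$ preserves \eqref{eq:moment} and interchanges $x$ and $k$ in \eqref{eq:psi}. It turns \eqref{eq:flowB} into
\begin{equation}\label{eq:flowA}
 \hbar\,\xi_{0j}\psi=(D_{0j}-k^j)\psi
\end{equation}
for a differential operator $D_{0j}$ in $x$.

To find the form of $D_{0j}$, expand at $k=\infty$. We have $\phi=1-\hbar k^{-1}\tau'/\tau+O(k^{-2})$, and all coefficients of $\phi-1$ lie in $\hbar\cR[x,\tau^{-1}]$ and vanish at $x=\infty$. Also
\[
 e^{-kx/\hbar}(\nabla^j-k^j)\psi=-j\hbar^2(\log\tau)''k^{j-2}+O(k^{j-3}),
\]
with all coefficients divisible by $\hbar^2$. By \eqref{eq:flowA}, $e^{-kx/\hbar}(D_{0j}-k^j)\psi=O(1/k)$. This determines the coefficients of $D_{0j}-\nabla^j$ one after another, and shows that they have the stated form and are divisible by $\hbar^2$. By symmetry the coefficients of $\widetilde D_i$ also depend regularly on the point.

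Now let $i,j\geq1$, and use induction on $j$. Put $\beta=\xi_{i+1,0}$, $\alpha=\xi_{0,j+1}$ and $D=D_{0,j+1}$. Apply $\beta$ to \eqref{eq:flowA} and $\alpha$ to \eqref{eq:flowB}, with these indices. Since operators in $x$ commute with operators in $k$, subtraction gives
\[
 \hbar[\beta,\alpha]\psi-\left(\hbar^{-1}[D,x^{i+1}]+\beta(D)\right)\psi\in W,
\]
where $\beta(D)$ is obtained by differentiating the coefficients of $D$. Because $\beta(\tau)=0$, the operator in parentheses differs from $\hbar^{-1}[\nabla^{j+1},x^{i+1}]$ by $\hbar^2$ times an operator of order at most $j-2$. Divide it by $(i+1)(j+1)$ and replace each coefficient by its polynomial part in $x$. The result is
\[
 x^i\nabla^j+\hbar\sum_{a<i,\ b<j}g_{ab}\,x^a\nabla^b
\]
with homogeneous $g_{ab}\in\cR$. Therefore
\[
 \xi_{ij}=\frac{[\beta,\alpha]}{(i+1)(j+1)}-\hbar\sum_{a<i,\ b<j}g_{ab}\,\xi_{ab}
\]
satisfies \eqref{eq:represent} with an operator of the required form. The statement about $\cM_0$ follows from $[\eta_{x^{i+1}},\eta_{y^{j+1}}]=(i+1)(j+1)\eta_{x^iy^j}$.
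\end{proof}

We associate with $L_0$ the vector field
\begin{equation}\label{eq:xi}
 \xi=\sum c_{ij}\,\xi_{ij}.
\end{equation}
For $\kappa\in\cM_1$ let $L_\kappa$ be the value of $\sum c_{ij}D_{ij}$ at $\kappa$. It is a perturbation of $L_0$ with $u_{r-2}=rc_{0r}(\log\tau)''$.

\begin{proposition}\label{prop:bijection}
The map $\kappa\mapsto L_\kappa$ is a bijection from the zeros of $\xi$ on the spaces $\cM_1$, $N\geq0$, onto the monodromy-free perturbations of $L_0$.
\end{proposition}

\begin{proof}
Suppose $\xi(\kappa)=0$. Then $L_\kappa\psi\in W(\kappa)$ by \eqref{eq:represent}, and the same holds for all $k$-derivatives of $\psi$. By density $L_\kappa$ preserves each $W_z$. Lemma \ref{lem:lattice}(a) shows that $L_\kappa$ is monodromy-free and that it determines $W(\kappa)$, hence $\kappa$.

Conversely, let $L$ be a monodromy-free perturbation. By Lemma \ref{lem:lattice} it preserves a lattice $W_z$ of index zero for each $z$, and $W_z=O_z$ away from the poles of $L$. So $W=W(\kappa)$ for some $\kappa$. From $L\psi\in W$ and \eqref{eq:represent} we get
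\[
 (L-L_\kappa)\psi+\xi\psi\in W.
\]
This function is $e^{kx}$ times a rational function that vanishes at $x=\infty$, so it is zero by \eqref{eq:unique}. As $k\to\infty$ we have $\phi\to1$ and $\xi\phi=O(1/k)$. It follows that $L=L_\kappa$, and that $\xi\phi=0$ at $\kappa$.

To conclude that $\xi(\kappa)=0$, we check that the coefficients of $\phi$ generate the coordinate ring of $\cM_1$. By \eqref{eq:moment}, $(k-Y)(x-X)-I=(x-X)(k-Y)-vw$, and so
\[
 \phi=1-w(k-Y)^{-1}(x-X)^{-1}v=1-\sum_{i,j\geq0}\frac{wY^jX^iv}{x^{i+1}k^{j+1}}.
\]
Interchanging two adjacent letters of a word $A$ changes $wAv$ by a polynomial in expressions of the same kind with shorter words. So every $wAv$ lies in the algebra generated by the $wY^jX^iv$. The same reordering reduces every $\tr A$ to the traces $\tr Y^jX^i$. Finally, $\tr[X,Y^{j+1}X^i]=0$ gives
\[
 (j+1)\tr Y^jX^i=\sum_{a+b=j}wY^bX^iY^av. \qedhere
\]
\end{proof}

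\begin{proof}[Proof of Theorem \ref{thm:matrix}]
For $L_0=-\partial^2+P$ the operator $L_\kappa$ has the potential \eqref{eq:V} with $\tau=\det(x-X)$, and $\xi$ is given by $\dot X=2Y$, $\dot Y=P'(X)$. It vanishes on the quotient $\cM_1$ exactly when there is a matrix $M$ that satisfies \eqref{eq:matrix} together with $Mv=0$ and $wM=0$. Any $M$ that satisfies \eqref{eq:matrix} commutes with $[X,Y]$, hence with $vw$. Then $Mv=av$ and $wM=aw$ for a scalar $a$, and we may replace $M$ by $M-aI$. The theorem now follows from Proposition \ref{prop:bijection}.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sect:count}

The \emph{multiplicity} of a monodromy-free perturbation is by definition that of the corresponding zero of $\xi$ on $\cM_1$, that is, the dimension of the local ring modulo the components of $\xi$. We count the zeros by letting $\hbar$ tend to zero.

\begin{lemma}\label{lem:hilb}
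Let $f\in\C[x,y]$. The vector field induced by $\eta_f$ on $\cM_0$ vanishes only at ideals supported on the critical points of $f$. If $f$ has exactly $\mu$ critical points, all non-degenerate, then this field has exactly $p_\mu(N)$ zeros, all of multiplicity one.
\end{lemma}

\begin{proof}
The tangent space at $J$ is $\Hom(J,\C[x,y]/J)$, and the field vanishes at $J$ if and only if $\eta_fJ\subset J$. In that case the local flow of $\eta_f$ preserves the finite support of $J$. So the support consists of critical points, and we may treat these points separately.

At a non-degenerate critical point the linear part of $\eta_f$ has eigenvalues $\pm\omega$ with $\omega\neq0$. By the Poincar\'e--Dulac theorem there are formal coordinates $t_1,t_2$ in which
\[
 \eta_f=\bigl(\omega+g_1(t_1t_2)\bigr)t_1\partial_{t_1}-\bigl(\omega+g_2(t_1t_2)\bigr)t_2\partial_{t_2},\qquad g_1(0)=g_2(0)=0.
\]
Every monomial ideal is invariant. Conversely, an invariant ideal of finite codimension is invariant under the semisimple part $\omega(t_1\partial_{t_1}-t_2\partial_{t_2})$, and is therefore generated by eigenvectors of the latter. Each eigenvector is a monomial times a unit, so the ideal is monomial. Monomial ideals of codimension $n$ correspond to partitions of $n$, which gives $p_\mu(N)$ zeros in all.

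Up to sign, the linearization at a zero is the natural action of $\eta_f$ on the tangent space, and its eigenvalues are those of the semisimple part. At a monomial ideal the coordinate torus acts on the tangent space with weights $(l+1,-a)$ and $(-l,a+1)$, where $a$ and $l$ are the arm and leg of a box of the partition \cite[Chapter 5]{Nak}. The eigenvalues are thus $\pm\omega(a+l+1)$, and none of them is zero.
\end{proof}

Fix $f_0$ as in \eqref{eq:L0}, with the origin as its only critical point. Let $\cP$ be the affine space of lower coefficients, and let $\cZ\subset\cM\times\cP$ be the zero set of \eqref{eq:xi}.

\begin{lemma}\label{lem:proper}
The projection $\cZ\to\C\times\cP$, given by $\hbar$ and the lower coefficients, is proper.
\end{lemma}

\begin{proof}
Give weight $ra+db$ to elements of degree $(a,b)$, and weight $rd-ri-dj$ to the coordinate $c_{ij}$ on $\cP$. The coordinate ring of $\Spec\cR\times\cP$ is then generated by elements of positive weight, and $\xi$ is homogeneous. Since $\cM\to\Spec\cR$ is projective, the image $\cZ'$ of $\cZ$ in $\Spec\cR\times\cP$ is a closed cone.

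Consider a point of $\cZ$ at which $\hbar$ and all lower coefficients vanish. There $\xi$ is induced by $\eta_{f_0}$. By Lemma \ref{lem:hilb}, $X$ and $Y$ are commuting nilpotent matrices, and also $w=0$. So the point is mapped to the vertex of the cone.

Thus $\hbar$ and the lower coefficients have no common zero on $\cZ'$ other than the vertex. By the graded Nakayama lemma $\cZ'$ is finite over $\C\times\cP$. Since $\cZ\to\cZ'$ is projective, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $\hbar\neq0$ each fibre of $\cZ$ is a compact subvariety of the affine variety $\cM_\hbar$, so it is finite. The multiplicity of an isolated zero of a holomorphic vector field is conserved under small deformations. Together with Lemma \ref{lem:proper}, this shows that the total multiplicity is constant on the connected set $(\C\setminus\{0\})\times\cP$.

The gradient of $f_0$ is a weighted homogeneous map $\C^2\to\C^2$ with an isolated zero. It is therefore finite, of degree $(rd-r)(rd-d)/(rd)=\mu$. If $(a,b)$ is a regular value, then $f=f_0-ax-by$ has exactly $\mu$ critical points, all non-degenerate. For this point of $\cP$ and for $\hbar=0$, Lemma \ref{lem:hilb} gives $p_\mu(N)$ zeros of multiplicity one. By the implicit function theorem and Lemma \ref{lem:proper}, the same is true for all small $\hbar$. Hence the total multiplicity is $p_\mu(N)$.

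The points of $\cP$ for which $\xi$ has a multiple zero on $\cM_1$ form an algebraic subset, again by Lemma \ref{lem:proper}. It is not all of $\cP$, because the scaling defined by the weights takes any $\hbar\neq0$ to $\hbar=1$. An application of Proposition \ref{prop:bijection} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:zeros}}\label{sect:zeros}

We construct $p_{d-1}(N)$ solutions of \eqref{eq:locus} as formal series, using Wronskians of perturbed Hermite functions. Theorem \ref{thm:count} will then show that the series converge and that there are no further solutions.

In this section $\partial=d/ds$. Put $T=-\partial^2+s^2$ and $h_k=H_k(s)e^{-s^2/2}$, so that $Th_k=(2k+1)h_k$. The degree of a differential operator with polynomial coefficients is its total degree in $s$ and $\partial$. Let $\cD_j$ be the space of formal series $\sum_{n\geq1}\eps^nA_n$ of such operators with $\deg A_n\leq3n+j$. Then
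\begin{equation}\label{eq:filtration}
 \cD_i\cD_j\subset\cD_{i+j},\qquad[\cD_i,\cD_j]\subset\cD_{i+j-2},\qquad[T,\cD_j]\subset\cD_j.
\end{equation}
Fix $\gamma\neq0$. We call $U\in\C[s][[\eps]]$ \emph{admissible} if $U-s^2-\eps\gamma s^3\in\cD_{-2}$.

\begin{lemma}\label{lem:normal}
If $U$ is admissible, then there is $\Phi\in1+\cD_0$ such that each $\Phi h_k$ is an eigenfunction of $-\partial^2+U$, with eigenvalue in $\C[[\eps]]$. The coefficient of $\eps^n$ in $\Phi$ is $\frac1{n!}(-\gamma/3)^n\partial^{3n}$ plus an operator of order less than $3n$.
\end{lemma}

\begin{proof}
This is the Birkhoff normal form, with control of the degrees. The operator
\[
 G=\gamma\left(-\tfrac13\partial^3+\tfrac12s^2\partial+\tfrac12s\right)
\]
satisfies $[T,G]=-\gamma s^3$. By \eqref{eq:filtration},
\[
 e^{-\eps G}(-\partial^2+U)e^{\eps G}\in T+\cD_{-2}.
\]
The map $[T,\cdot\,]$ is diagonal in the basis $(\partial-s)^a(\partial+s)^b$, and its kernel is $\C[T]$. So for $n=1,2,\ldots$ in turn, conjugation by a suitable $e^{\eps^nG_n}$ with $\deg G_n\leq3n-2$ makes the coefficient of $\eps^n$ a polynomial in $T$. It does not change the earlier coefficients, and the operator stays in $T+\cD_{-2}$. The product $\Phi=e^{\eps G}e^{\eps G_1}e^{\eps^2G_2}\cdots$ has the required properties.
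\end{proof}

Fix a partition $\lambda$ of length $\ell$. For admissible $U$ put
\[
 \Omega=C\,e^{\ell s^2/2}\Wr[\Phi h_{k_\ell},\ldots,\Phi h_{k_1}]=\sum_{n\geq0}\eps^n\Omega_n(s),
\]
where the constant $C$ makes $\Omega_0=CH_\lambda$ monic. Each $\Omega_n$ is a polynomial of degree at most $|\lambda|+3n$. Division with remainder by $\Omega_0$, order by order, gives a unique factorization
\[
 \Omega=\theta u,
\]
where $\theta\in\C[[\eps]][s]$ is monic of degree $|\lambda|$ and $u\in1+\eps\C[s][[\eps]]$. The coefficient of $\eps^n$ in $u$ has degree at most $3n$, and so
\[
 \Gamma(U):=-2(\log u)''\in\cD_{-2}.
\]
Since the eigenvalues of $T$ are simple, a formal eigenfunction $h_k+O(\eps)$ in $\C[s][[\eps]]e^{-s^2/2}$ is unique up to a factor in $1+\eps\C[[\eps]]$. Hence $\theta$ and $\Gamma(U)$ depend only on $U$ and $\lambda$.

\begin{lemma}\label{lem:variation}
There is a linear map $\Lambda$ on $\C[s]$, strictly lowering the degree, with the following property. Replacing $U$ by $U+\eps^nq$, where $n\geq1$ and $\deg q\leq3n-2$, changes $\theta$ by $O(\eps^n)$ and changes $\Gamma(U)$ by $\eps^n\Lambda q+O(\eps^{n+1})$.
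\end{lemma}

\begin{proof}
Up to a scalar factor, the $k$-th eigenfunction changes by $\eps^ng_k+O(\eps^{n+1})$. Here $g_k$ is the solution without $h_k$-component of
\[
 (T-2k-1)g_k=(e-q)h_k,
\]
and $e$ is the coefficient of $h_k$ in $qh_k$. So $g_ke^{s^2/2}$ is a polynomial of degree at most $k+\deg q$ that depends linearly on $q$. Then $\Omega_n$ changes by a polynomial of degree at most $|\lambda|+\deg q$, again linear in $q$. The coefficient of $\eps^n$ in $\log u$ changes by the quotient of this polynomial by $\Omega_0$. Differentiating twice gives the result.
\end{proof}

\begin{lemma}\label{lem:split}
Put $\eps=\delta^3$. Then $\theta$ has $|\lambda|$ distinct zeros in $\C[[\delta]]$. They are $\zeta+\gamma^{1/3}\delta\sigma+O(\delta^2)$, where $\zeta$ is a zero of $H_\lambda$, of multiplicity $m(m+1)/2$, and $\sigma$ is a zero of $Q_m$.
\end{lemma}

\begin{proof}
Fix $\zeta$. The span of $h_{k_1},\ldots,h_{k_\ell}$ has a basis $f_n=(s-\zeta)^n/n!+\cdots$, where $n$ runs through a set $S$ of $\ell$ non-negative integers. The span is invariant under $T$, so $n\in S$ and $n\geq2$ imply $n-2\in S$. Hence for some $a,m\geq0$,
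\[
 S=\{0,1,\ldots,a-1\}\cup\{a+1,a+3,\ldots,a+2m-1\}.
\]
The multiplicity of $\zeta$ is $\sum_{n\in S}n-\binom\ell2=m(m+1)/2$.

Substitute $s=\zeta+\rho\sigma$ with $\rho=\gamma^{1/3}\delta$. Then $\eps^j\partial^i$ is a constant multiple of $\delta^{3j-i}\partial_\sigma^i$. Lemma \ref{lem:normal} gives
\[
 \rho^{-n}\Phi f_n=e^{-\partial_\sigma^3/3}\frac{\sigma^n}{n!}+O(\delta)=q_n(\sigma)+O(\delta)
\]
in $\C[\sigma][[\delta]]$. The sum over the terms of $\Phi$ converges in this ring, since the term with $\eps^j$ contributes $O(\delta^{3j-n})$.

Because $q_0=1$ and $q_n'=q_{n-1}$, the Wronskian of the $q_n$ with $n\in S$ is $Q_m$. Therefore
\[
 \theta(\zeta+\rho\sigma)=C'\delta^{m(m+1)/2}\bigl(Q_m(\sigma)+O(\delta)\bigr),\qquad C'\neq0.
\]
The zeros of $Q_m$ are simple, so each of them lifts to a zero of $\theta$ by Hensel's lemma. As $\zeta$ varies we obtain $|\lambda|$ distinct zeros.
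\end{proof}

We also need the following fact, for which we include a short proof.

\begin{lemma}\label{lem:distinct}
If $H_\lambda$ and $H_\nu$ are proportional, then $\lambda=\nu$.
\end{lemma}

\begin{proof}
Both partitions give the same monodromy-free operator $T-2(\log H_\lambda)''$, and hence the same lattices $W_z$. At a zero of multiplicity $m(m+1)/2$, the elements of $W_z$ have poles of order at most $m$, so $W_z\subset H_\lambda^{-1}O_z$. Since the lattices have index zero, the polynomials $g$ with $ge^{-s^2/2}/H_\lambda\in W$ form a space of codimension $|\lambda|$.

This space contains the exceptional Hermite polynomials of $\lambda$. Their degrees are the integers $n$ with $n-|\lambda|\neq\lambda_j-j$ for all $j\geq1$, where $\lambda_j=0$ for $j>\ell$, and exactly $|\lambda|$ non-negative integers are omitted \cite[Section 2]{KM}. So these are all the degrees that occur in the space. They determine $\lambda$, and the same applies to $\nu$.
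\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Fix partitions $\lambda^{(1)},\ldots,\lambda^{(d-1)}$ of total size $N$. Substitute $x=a_j+\eps b_js$ in $-d^2/dx^2+\eps^{-4}P$ and multiply by $\eps^2b_j^2$. Up to an additive constant, the potential becomes
\[
 P_j(s)=\eps^{-2}b_j^2\bigl(P(a_j+\eps b_js)-P(a_j)\bigr)=s^2+\eps\gamma_js^3+\cdots,
\]
which is admissible with $\gamma=\gamma_j$. Given admissible potentials $U_j$, with the same values of $\gamma$, let $\theta_j$ and $\Gamma_j$ be defined as above from $U_j$ and $\lambda^{(j)}$. We claim that the $U_j$ can be chosen so that for every $j$,
\begin{equation}\label{eq:matching}
 U_j+\Gamma_j(U_j)=P_j-2\sum_{i\neq j}\partial^2\log\theta_i\left(\frac{a_j-a_i+\eps b_js}{\eps b_i}\right).
\end{equation}

Since $a_j\neq a_i$, the sum on the right is $\eps^2$ times a power series in $\eps$ and $\eps s$. It belongs to $\cD_{-2}$, and its coefficient of $\eps^n$ depends only on the $\theta_i$ modulo $\eps^n$. Start from $U_j=P_j$, and suppose that \eqref{eq:matching} holds modulo $\eps^n$ for all $j$. The error at order $\eps^n$ is a polynomial of degree at most $3n-2$. By Lemma \ref{lem:variation}, adding $\eps^nq$ to $U_j$ changes the $j$-th error by $(1+\Lambda)q$ and leaves the other errors at this order unchanged. The map $1+\Lambda$ is invertible and preserves degrees, so all the errors can be removed. The claim follows by induction.

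Let $\tau(x)$ be the monic multiple of
\[
 \prod_j\theta_j\left(\frac{x-a_j}{\eps b_j}\right).
\]
By Lemma \ref{lem:split} it has $N$ distinct zeros $z_1,\ldots,z_N\in\C[[\delta]]$, of the form \eqref{eq:zeros}. By \eqref{eq:matching}, in the variable $s$ attached to $a_j$ the potential $\eps^{-4}P-2(\log\tau)''$ becomes, up to an additive constant,
\begin{equation}\label{eq:crum}
 U_j-2\partial^2\log\Wr[\Phi h_{k_\ell},\ldots,\Phi h_{k_1}],
\end{equation}
where $\Phi$ and the indices belong to $U_j$ and $\lambda^{(j)}$.

Let $s_0$ be a zero of $\theta_j$. Every element of $\C[s][[\eps]]$ has a Taylor expansion in $t=s-s_0$ with coefficients in $\C[[\delta]]$, and we may replace $e^{-s^2/2}$ by $e^{-s_0t-t^2/2}$. By Crum's identity \cite{Crum}, the map
\[
 y\mapsto\frac{\Wr[\Phi h_{k_\ell},\ldots,\Phi h_{k_1},y]}{\Wr[\Phi h_{k_\ell},\ldots,\Phi h_{k_1}]}
\]
takes solutions of $-y''+U_jy=Ey$ to solutions of the equation with potential \eqref{eq:crum}. It is injective on this solution space unless $E$ is one of $\ell$ eigenvalues. So for other $E$ the new equation has two independent Laurent series solutions over $\C((\delta))$.

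Since $s_0$ is a simple zero, \eqref{eq:crum} has the expansion $2t^{-2}+v_0+v_1t+\cdots$. The exponents are $-1$ and $2$, and the existence of a solution $t^{-1}+\cdots$ forces $v_1=0$. This says that $z_1,\ldots,z_N$ satisfy \eqref{eq:locus} with $P$ replaced by $\delta^{-12}P$.

By Theorem \ref{thm:count} this system has finitely many solutions for each $\delta\in\C\setminus\{0\}$. The set of all its solutions $(\delta,z_1,\ldots,z_N)$ therefore has dimension at most one. It follows that the formal series $z_i$ are algebraic over $\C(\delta)$, and so they converge. For small $\eps>0$ they give a monodromy-free potential whose polynomial $\tau$ has the simple zeros \eqref{eq:zeros}.

By \eqref{eq:zeros} and Lemma \ref{lem:distinct}, different tuples of partitions give different potentials when $\eps$ is small. We have thus found $p_{d-1}(N)$ potentials, and by Theorem \ref{thm:count} there are no others.
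\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Consider the polynomials $P$ with the given leading coefficient for which $\xi$ has, on $\cM_1$, either a multiple zero or a zero at which the discriminant of $\tau$ vanishes. By Lemma \ref{lem:proper} they form an algebraic subset.

Theorem \ref{thm:zeros} applies to $x^d/d-x$. A change of scale $V(x)\mapsto a^2V(ax)$ preserves the monodromy-free property and gives $\eps^{-4}(x^d/d-x)$ the required leading coefficient. So the algebraic subset is proper. Outside it there are $p_{d-1}(N)$ distinct monodromy-free potentials of level $N$, and each of them corresponds to a solution of \eqref{eq:locus}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H.P. McKean and J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977), 95--148.

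\bibitem{CM} R. Conti and D. Masoero, Counting monster potentials, J. High Energy Phys. 2021, no. 2, 059.

\bibitem{Crum} M.M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. Oxford 6 (1955), 121--127.

\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{Duran} A.J. Dur\'an, A proof of the Veselov conjecture for segments, arXiv:2001.08464.

\bibitem{FHV} G. Felder, A.D. Hemery and A.P. Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, Physica D 241 (2012), 2131--2137.

\bibitem{FV} G. Felder and A.P. Veselov, Harmonic locus and Calogero--Moser spaces, arXiv preprint, 2024.

\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159 (2000), 179--200.

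\bibitem{GFGM} M.\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, A Bochner type characterization theorem for exceptional orthogonal polynomials, J. Math. Anal. Appl. 472 (2019), 584--626.

\bibitem{GV} J. Gibbons and A.P. Veselov, On the rational monodromy-free potentials with sextic growth, J. Math. Phys. 50 (2009), 013513.

\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials, J. Phys. A 47 (2014), 015203.

\bibitem{GG} C. Grosu and C. Grosu, The irreducibility of some Wronskian Hermite polynomials, arXiv:2007.00065.

\bibitem{KO} K. Kajiwara and Y. Ohta, Determinant structure of the rational solutions for the Painlev\'e II equation, J. Math. Phys. 37 (1996), 4693--4704.

\bibitem{KM} A.B.J. Kuijlaars and R. Milson, Zeros of exceptional Hermite polynomials, J. Approx. Theory 200 (2015), 28--39.

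\bibitem{Mal} B. Malgrange, Sur les points singuliers des \'equations diff\'erentielles, Enseign. Math. 20 (1974), 147--176.

\bibitem{MR} D. Masoero and G. Ruzza, ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV, arXiv:2605.24563.

\bibitem{Nak} H. Nakajima, Lectures on Hilbert Schemes of Points on Surfaces, University Lecture Series 18, Amer. Math. Soc., Providence, 1999.

\bibitem{Obl} A.A. Oblomkov, Monodromy-free Schr\"odinger operators with quadratically increasing potentials, Theoret. Math. Phys. 121 (1999), 1574--1584.

\bibitem{Wil} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998), 1--41.

\bibitem{WZ} C. Wu and G. Zhang, Zeros of the generalized Wronskian--Hermite polynomials, arXiv:2607.29027.

\end{thebibliography}

\end{document}
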